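# Counting symmetries and the convergence of normalizing transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Markhashov-type theorem for every analytic vector field at a stationary point. If all normalizing transformations diverge, then the $m$-jets of analytic symmetries have codimension at least $\nu(m-c)$ among the $m$-jets of formal symmetries. Here $\nu$ counts jets of formal constants of motion, and $c$ depends only on the formal conjugacy class. The bound is sharp. No finiteness, commutativity, semisimplicity or arithmetic hypothesis is made. We also give a necessary and sufficient condition for convergence in terms of analytic symmetries, and an application to non-integrable Hamiltonian systems.

## 1. Introduction.

An analytic dynamical system (DS) can always be taken into Poincaré–Dulac normal form (NF) by a formal change of coordinates, but this transformation may diverge. Bruno [1] proved convergence under two hypotheses: Condition "A" on the shape of the NF, and Condition "$\omega$" on the small divisors.

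Symmetries offer another route, opened by Markhashov [9] and, in dimension two, by Bruno and Walcher [2]. Cicogna [3] proved convergence when the DS has as many analytic symmetries as its NF has formal ones. He required this number to be finite, the linear parts of the symmetries to be independent, and the linear part of the DS to be diagonalizable and to satisfy Condition "$\omega$". Walcher [12] weakened these requirements. The strongest published statement of this kind that we know is [4, Theorem 4.2], which still needs the formal symmetries to form a finite-dimensional space and all of them to converge. Finiteness fails as soon as there is a nonconstant formal constant of motion, and so for every Hamiltonian system. (See [8] for the structure of formal centralizers.) The theorems of Ito [6,7], Stolovitch [10,11] and Zung [13,14,15] do reach such systems, but they assume integrability in some form.

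Here we extend the counting criterion to all DS. Let $\delta(m)$ be the codimension of the $m$-jets of analytic symmetries in the $m$-jets of formal symmetries. Let $\nu(m)\ge1$ be the dimension of the space of $m$-jets of formal constants of motion. Our main result, Theorem 2, says that a convergent normalizing transformation exists as soon as
$$\delta(m)<\nu(m-c)\qquad\text{for a single } m\ge c,$$
where $c$ depends only on the formal class of the DS. Thus it is enough that analytic and formal symmetries agree at one finite order. If there is a nonconstant formal constant of motion, they need not even agree: any finite number of symmetries may be missing. Example 1 shows that the bound is attained.

The same method turns Condition "A" into a necessary and sufficient condition (Theorem 1). It also shows that Birkhoff normalization converges whenever a Hamiltonian has as many independent analytic integrals as formal ones, however few these are (Theorem 3).

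Several tools come from earlier work. Reducing normalization to the convergence of an intrinsic formal symmetry is Zung's point of view [13]. Replacing the eigenvalues by Diophantine ones with the same resonances is taken from [4,12]. Proposition 1, our analytic tool, is a variant of the results of [11,13]. Its proof uses Bruno's iteration together with Stolovitch's device of a square-zero operator and division by a determinant. The new step is the passage from a count of arbitrary, non-commuting symmetries to that proposition.

## 2. A necessary and sufficient form of Condition "A".

Consider the DS
$$\dot u=f(u)=Au+F(u),\qquad u\in\mathbb C^n,\tag{1}$$
with $f$ analytic near $0$ and $F=O(|u|^2)$, and put $X=f\cdot\nabla$. The matrix $A$ is arbitrary. We choose linear coordinates in which its semisimple part is $\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. For $\mu\in\mathbb C^n$ write $S_\mu=\sum\mu_iu_i\partial_i$, so that
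$$[S_\mu,u^\alpha\partial_i]=\big((\alpha,\mu)-\mu_i\big)\,u^\alpha\partial_i .$$
A monomial field is *resonant* if this eigenvalue vanishes. A formal map $\Phi=\mathrm{id}+O(|u|^2)$ is *normalizing* if $[S_\lambda,\Phi^*X]=0$. We say that *the normalization converges* if some normalizing map is analytic. If $\lambda=0$ there is nothing to prove, so we assume $\lambda\neq0$. Real DS are covered by complexification, since a holomorphic normalization of a real DS yields a real analytic one [13, Proposition 2.3].

A *symmetry* is a vector field that vanishes at $0$ and commutes with $X$. We denote by $\mathcal C$ and $\widehat{\mathcal C}$ the Lie algebras of analytic and of formal symmetries. We denote by $\widehat{\mathcal I}$ the ring of formal constants of motion, constants included. Then $\widehat{\mathcal C}$ is a module over $\widehat{\mathcal I}$.

Let $\mathcal M\subset\widehat{\mathcal M}$ be the fields of quotients of convergent and of formal power series. Vector fields or differentials are called *independent* if they are linearly independent over $\widehat{\mathcal M}$. The order of vanishing at $0$ extends to $\widehat{\mathcal M}$ by $\operatorname{ord}(a/b)=\operatorname{ord}a-\operatorname{ord}b$, with $\operatorname{ord}0=\infty$. For a tensor we take the least order of a component. The order is invariant under formal changes of coordinates.

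Limits in $\widehat{\mathcal M}$ refer to the topology defined by $\operatorname{ord}$. The field operations are continuous in this topology. So are the derivatives, because $\operatorname{ord}\partial_ia\ge\operatorname{ord}a-1$.

**Condition "$\omega$"** for a vector $\mu$. Let $\omega(m)$ be the least of the number $1$ and the nonzero numbers $|(\alpha,\mu)-\mu_i|$ with $\alpha\in\mathbb N^n$, $|\alpha|\le m$. The condition is
$$\sum_k2^{-k}\ln\big(1/\omega(2^k)\big)<\infty .$$

We do not impose this on $\lambda$. The first two lemmas are known [4,13], and we recall their proofs.

**Lemma 1.** *There is a vector $\mu$ satisfying Condition "$\omega$" such that, for $\alpha\in\mathbb Z^n$, $(\alpha,\mu)=0$ if and only if $(\alpha,\lambda)=0$.*

**Proof.** Let $e_1,\dots,e_d$ be a basis of the additive group generated by the $\lambda_i$. Write $\lambda=\sum e_j\ell_j$ with $\ell_j\in\mathbb Z^n$, and put $\mu=\sum2^{(j-1)/d}\ell_j$. Both relations are equivalent to $(\alpha,\ell_j)=0$ for all $j$. A nonzero $(\alpha,\mu)$ is an algebraic integer whose conjugates are $O(|\alpha|)$. Hence its modulus is at least $\mathrm{const}\cdot|\alpha|^{1-d}$. ∎

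Fix any such $\mu$; one may take $\mu=\lambda$ when $\lambda$ satisfies Condition "$\omega$". Put
$$S=S_\mu,\qquad Z=\widehat\Phi_*S,\tag{2}$$
where $\widehat\Phi$ is a formal normalizing map.

**Lemma 2.** *The formal field $Z$ does not depend on $\widehat\Phi$. It belongs to $\widehat{\mathcal C}$, commutes with $\widehat{\mathcal C}$, and annihilates $\widehat{\mathcal I}$. The normalization converges if and only if $\Phi^*Z=S$ for some analytic $\Phi=\mathrm{id}+O(|u|^2)$, and in that case $Z\in\mathcal C$.*

**Proof.** Work in normalizing coordinates. On each space of jets of functions or of vector fields, $S_\lambda$ acts as the semisimple part of the Lie derivative along $X$. So whatever is annihilated by $X$ is annihilated by $S_\lambda$, and hence by $S$.

By uniqueness of the Jordan decomposition, two normalizing maps differ by a map preserving $S_\lambda$. Such a map contains only resonant monomials, so it preserves $S$ too. Thus every normalizing map satisfies $\Phi^*Z=S$. Conversely, if $\Phi^*Z=S$, then $\Phi^*X$ commutes with $S$, and hence with $S_\lambda$. ∎

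In the next lemma and proposition we make the following assumption.

**(H)** There are independent meromorphic vector fields $Y_1,\dots,Y_r$ that commute with each other and with $Z$, and $Z=\sum a_iY_i$ with $a_i\in\widehat{\mathcal M}$.

**Lemma 3.** *Assume (H). There are an integer $\kappa\ge1$ and an operator $V\mapsto M(V)$ on vector fields with the following properties. The components of $M(V)$ are polynomials, with coefficients in $\mathcal M$, in the components of $V$ and their derivatives of order at most $2$. If $V$ is a formal vector field with $\operatorname{ord}(Z-V)\ge m\ge2$, then*
$$\operatorname{ord}\big([V,[V,Z]]-M(V)\big)\ge2m-\kappa.\tag{3}$$

**Proof.** From $[Y_j,Z]=0$ we get $Y_j(a_i)=0$, and so $Z(a_i)=0$. Therefore the operator
$$\mathcal N(U)=\sum U(a_i)Y_i$$
satisfies $\mathcal N^2=0$ and commutes with $\operatorname{ad}_Z$.

Choose meromorphic $1$-forms $\theta_i$ with $\theta_i(Y_j)=\delta_{ij}$, so that $a_i=\theta_i(Z)$. Define
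$$B=\sum_i\theta_i(V)\,[V,Y_i],\qquad M(V)=[V,B]-\sum_iB\big(\theta_i(V)\big)\,Y_i .$$
Substitute $V=Z-E$ and expand in powers of $E$. Since $[Z,Y_i]=0$, the field $B$ has no term free of $E$. Its linear term is
$$\sum a_i[Y_i,E]=(\operatorname{ad}_Z+\mathcal N)E .$$
Hence $M(V)$ has no term free of $E$, and its linear term is
$$(\operatorname{ad}_Z-\mathcal N)(\operatorname{ad}_Z+\mathcal N)E=\operatorname{ad}_Z^2E .$$
The same holds for $[V,[V,Z]]=[Z-E,[Z,E]]$.

Each component of the difference in (3) is thus a finite sum of products. Each product consists of a fixed element of $\widehat{\mathcal M}$ and at least two factors that are derivatives, of order $0$, $1$ or $2$, of components of $E$. Each of these factors has order at least $m-2$, and (3) follows. ∎

**Proposition 1.** *If (H) holds, the normalization converges.*

**Proof.** We use the maximum norm on $\mathbb C^n$ and the corresponding operator norm. Let $\mathbb D(\rho)$ be the closed polydisc of radius $\rho$, and let $\mathbb T=\{|u_1|=\dots=|u_n|=1\}$.

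*Step 1: the denominator.* Write $M(V)=P(V)/\Delta$, where $\Delta\ne0$ and the coefficients of $P$ are convergent series. Let $\Delta_h$ be the lowest homogeneous part of $\Delta$, of degree $h$. Rescale each $u_j$ by $\epsilon^{w_j}$, with $w_j>0$ rationally independent and $\epsilon$ small. This leaves $S$ unchanged and makes one monomial of $\Delta_h$ dominate the sum of the others on $\mathbb T$. So $\Delta_h$ has no zero on $\mathbb T$.

Consequently there are $\eta\in(0,\frac12]$, $\rho_*\in(0,1]$ and $\gamma>0$ such that $\Delta$ and the coefficients of $P$ are holomorphic near $\mathbb D(2\rho_*)$ and
$$|\Delta(t(u+\xi))|\ge\gamma|t|^h\qquad(u\in\mathbb T,\ |\xi|\le\eta,\ |t|\le\rho_*).\tag{4}$$

Put $m_k=\kappa+2^k$ and $\varepsilon_k=2^{-k}\eta/(4m_k)$. Then $m_{k+1}=2m_k-\kappa$ and $2\sum\varepsilon_k\le\eta/2$. We construct polynomial maps $\Phi_k=\mathrm{id}+O(|u|^2)$ and decreasing radii $\rho_k\le\rho_*$ such that
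$$\operatorname{ord}(\Phi_k^*Z-S)\ge m_k,\qquad \|D\Phi_k-I\|\le\frac\eta2+2\sum_{j<k}\varepsilon_j\le\eta\ \text{ on }\mathbb D(\rho_k).\tag{5}$$
For $k=0$, take a truncation of $\widehat\Phi$ and a small $\rho_0$.

Suppose (5) holds for $k$. Write $\Phi,m,\rho$ for $\Phi_k,m_k,\rho_k$, and put $\rho'=(1-1/m)\rho$. Below, $C\ge1$ and $p\ge1$ are constants independent of $k$, which may be enlarged finitely many times.

*Step 2: estimate of the error.* Put $V=\Phi_*S$, $E=\Phi^*Z-S$ and $G=\Phi^*M(V)$. Pulling back (3) gives
$$\operatorname{ord}(\operatorname{ad}_S^2E-G)\ge m_{k+1}.\tag{6}$$
By the chain rule, $(\Delta\circ\Phi)\,G$ is a polynomial expression, the same for all $k$, in the following quantities: $u$, the coefficients of $P$ composed with $\Phi$, the entries of $(D\Phi)^{-1}$, and the derivatives of $\Phi$ of orders $1$, $2$ and $3$. By (5) and Cauchy's estimates it is holomorphic near $\mathbb D(\rho)$ and bounded by $C(m/\rho)^p$ on $\mathbb D(\rho')$.

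Also $|\Phi(u)-u|\le\eta|u|$ on $\mathbb D(\rho)$. So (4) gives $|\Delta(\Phi(tu))|\ge\gamma|t|^h$ for $u\in\mathbb T$ and $|t|\le\rho$. For $u\in\mathbb T$, the function $t\mapsto G(tu)$ is therefore holomorphic for $0<|t|\le\rho$ and bounded by $C(m/\rho)^p$ on $|t|=\rho'$.

Multiply (6) by $\Delta\circ\Phi$, restrict to the line $tu$, and divide by $\Delta(\Phi(tu))$, which has order exactly $h$ in $t$. We find that, for $j<m_{k+1}$, the coefficient of $t^j$ in $G(tu)$ is the value at $u$ of the degree $j$ part of $\operatorname{ad}_S^2E$. Cauchy's formula, first in $t$ and then on $\mathbb T$, now shows:
$$\text{each Taylor coefficient of }\operatorname{ad}_S^2E\text{ of degree }j<m_{k+1}\text{ has modulus}\le C(m/\rho)^p\rho'^{\,-j}.\tag{7}$$

*Step 3: the correction.* Let $U$ be the polynomial field without resonant terms such that $[S,U]$ is the nonresonant part of $E$ in degrees $m\le j<m_{k+1}$. The coefficients of $U$ are those in (7) divided by the cube of a nonzero eigenvalue of $\operatorname{ad}_S$. Each component of $U$ has at most $(2m)^n$ monomials. So for $\sigma\ge0$,
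$$\|DU\|\le C(m/\rho)^p\,\omega(m_{k+1})^{-3}e^{-(m-1)\sigma}\quad\text{on }\mathbb D(e^{-\sigma}\rho').\tag{8}$$
Choose $\sigma=\sigma_k>0$ so that the right side equals $\varepsilon_k$, and put
$$\rho_{k+1}=e^{-\sigma_k}\rho',\qquad\Phi_{k+1}=\Phi\circ(\mathrm{id}+U).$$
Since $\varepsilon_k\le1/m$, the map $\mathrm{id}+U$ sends $\mathbb D(\rho_{k+1})$ into $\mathbb D(\rho)$. The chain rule then gives the second part of (5) for $k+1$.

Next, $\Phi_{k+1}^*Z=S+E-[S,U]$ modulo terms of order at least $2m-1$. So all terms of $\Phi_{k+1}^*Z-S$ of degree less than $m_{k+1}$ are resonant. Suppose they do not all vanish, and let $R$, of degree $j$, be the lowest nonzero homogeneous part. On $j$-jets of functions, $\Phi_{k+1}^*Z$ then acts as $S+R$, where $R$ is nonzero, nilpotent and commutes with $S$. This is impossible, because $Z$ is formally conjugate to $S$ and so acts semisimply. Thus (5) holds for $k+1$.

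*Step 4: the limit.* Put $L_k=\ln(1/\rho_k)\ge0$. Since $m_k-1\ge2^k$, the choice of $\sigma_k$ gives
$$L_{k+1}\le(1+p2^{-k})L_k+b_k,\qquad b_k=\frac2{m_k}+2^{-k}\ln\frac{C\,m_k^p}{\varepsilon_k\,\omega(m_{k+1})^3}.$$
By Condition "$\omega$" for $\mu$, the series $\sum b_k$ converges. So $L_k$ is bounded, and $\rho_k\ge\rho_\infty>0$ for all $k$. The maps $\Phi_k$ are uniformly bounded on $\mathbb D(\rho_\infty)$, and their Taylor coefficients stabilize. They therefore converge to an analytic map $\Phi$ with $\Phi^*Z=S$, and Lemma 2 applies. ∎

We now drop commutativity. Let
$$K=\{a\in\mathcal M:\ Z(a)=0\},\qquad K^\sharp=\{a\in\widehat{\mathcal M}:\ da\in\textstyle\sum_{b\in K}\widehat{\mathcal M}\,db\}.$$
Thus $K^\sharp$ is the field of elements that depend functionally on $K$. It is closed in $\widehat{\mathcal M}$. Indeed, it is defined by the equation $da\wedge db_1\wedge\dots\wedge db_s=0$, where $db_1,\dots,db_s$ is a maximal independent set of differentials of elements of $K$.

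Let $Y_1,\dots,Y_r$ be any maximal independent subset of $\mathcal C$. By Cramer's rule each $Y\in\mathcal C$ is a combination $\sum b_iY_i$ with $b_i\in\mathcal M$. By Lemma 2, $0=[Z,Y]=\sum Z(b_i)Y_i$. Hence
$$\mathcal C\subset KY_1+\dots+KY_r.\tag{9}$$

**Proposition 2.** *If $Z=g\sum a_iY_i$ with $g\in\widehat{\mathcal M}$ and $a_i\in K^\sharp$, the normalization converges.*

**Proof.** Each $Y_i$ commutes with $Z$, and so maps $K$ into $K$. Together with (9), this shows that $\sum KY_i$ is closed under brackets. Its elements commute with $Z$. Put
$$\mathfrak g=\{W\in\textstyle\sum KY_i:\ W(K)=0\}.$$
The bracket is $K$-bilinear on $\mathfrak g$, so $\mathfrak g$ is a finite-dimensional Lie algebra over $K$. Its elements annihilate $K^\sharp$.

Since the $Y_i$ are independent, we may identify $\widehat{\mathfrak g}=\mathfrak g\otimes_K\widehat{\mathcal M}$ with the $\widehat{\mathcal M}$-span of $\mathfrak g$. Write $[\ ,\ ]_0$ for the $\widehat{\mathcal M}$-bilinear extension of the bracket to $\widehat{\mathfrak g}$.

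Let $v=Z/g=\sum a_iY_i$. The equations $\sum a_iY_i(b)=0$, for $b\in K$, form a linear system over $K$ whose solutions in $K^r$ give $\mathfrak g$. Hence $v\in\widehat{\mathfrak g}$. The coordinates of $v$ in a basis of $\mathfrak g$ are $K$-linear combinations of the $a_i$, so they lie in $K^\sharp$. For $W\in\mathfrak g$ it follows that
$$[W,v]_0=[W,v]=-\frac{W(g)}g\,v .$$
So the line $\widehat{\mathcal M}v$ is an ideal of $\widehat{\mathfrak g}$.

We place this line in an abelian subalgebra defined over $K$. Let $\mathcal A\subset\operatorname{End}_K\mathfrak g$ be the associative algebra generated by $\operatorname{ad}\mathfrak g$ and the identity. Put
$$\mathfrak n=\{W\in\mathfrak g:\ \operatorname{tr}(\operatorname{ad}W\circ T)=0\ \text{ for all }T\in\mathcal A\},\qquad\mathfrak a=\{W\in\mathfrak n:\ [\mathfrak n,W]=0\}.$$
Both spaces are given by linear equations over $K$. The same equations therefore define their extensions to $\widehat{\mathcal M}$.

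The map $[v,\cdot]_0$ sends $\widehat{\mathfrak g}$ into the line $\widehat{\mathcal M}v$ and kills that line. Each $T\in\mathcal A$ preserves the line. So $[v,\cdot]_0\circ T$ has square zero, hence trace zero, and $v\in\mathfrak n\otimes\widehat{\mathcal M}$.

For $W\in\mathfrak n$, all positive powers of $\operatorname{ad}W$ have trace zero, so $\operatorname{ad}W$ is nilpotent. Its eigenvalue on $v$ must then vanish. Thus $v\in\mathfrak a\otimes\widehat{\mathcal M}$.

A $K$-basis of $\mathfrak a$ consists of independent meromorphic fields that commute with each other and with $Z$, and $Z$ lies in their span. So (H) holds, and Proposition 1 applies. ∎

**Theorem 1.** *The normalization of (1) converges if and only if*
$$\sup_{0\ne Y\in\mathcal C}\big(\operatorname{ord}(Y\wedge Z)-\operatorname{ord}Y\big)=\infty.\tag{10}$$

**Proof.** If the normalization converges, take $Y=Z$.

Conversely, suppose $\operatorname{ord}(Y\wedge Z)\ge\operatorname{ord}Y+m$. Choose a component $Y^j$ of least order and put $g=Z^j/Y^j$. The components of $gY-Z$ are $(Z^jY^i-Z^iY^j)/Y^j$, so $\operatorname{ord}(gY-Z)\ge m$.

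By (9) and (10), $Z$ is therefore a limit of fields $g\sum b_iY_i$ with $b_i\in K$. The span of the $Y_i$ is closed and coordinates on it are continuous. So $Z=\sum z_iY_i$ with, say, $z_1\ne0$, and $z_i/z_1$ is a limit of elements $b_i/b_1\in K$. Hence $z_i/z_1\in K^\sharp$, and Proposition 2 applies. ∎

**Remark.** For $\mu=\lambda$, Condition "A" in the form used in [3] says that $X\wedge Z=0$. Condition (10) asks only that analytic symmetries, possibly a different one for each order, come arbitrarily close to being parallel to $Z$. In normalizing coordinates $Z$ is just the linear field $S$.

## 3. Counting symmetries and constants of motion.

Let $j^m$ denote reduction modulo terms of degree greater than $m$. Put
$$\delta(m)=\dim j^m\widehat{\mathcal C}-\dim j^m\mathcal C,\qquad\nu(m)=\dim j^m\widehat{\mathcal I}\ge1 .$$

Theorem 1 involves all orders, and Example 2 below shows that this cannot be avoided when only $Z$ is approximated. Approximating several symmetries at once does reduce the question to a finite order.

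**Lemma 4.** *There are formal symmetries $W_0,\dots,W_N$ and an integer $c\ge0$ with the following property. If for each $l$ there are $Y_l\in\mathcal C$ and $g_l\in\widehat{\mathcal M}$ with $\operatorname{ord}(g_lY_l-W_l)>c$, then the normalization converges. The integer $c$ depends only on the formal conjugacy class of $X$.*

**Proof.** Let $\mathcal E$ be the $\widehat{\mathcal M}$-span of $\widehat{\mathcal C}$, and let $r\ge1$ be its dimension. Call $(V_0;V_1,\dots,V_r)$ a *frame* if $V_1,\dots,V_r$ is a basis of $\mathcal E$ and $V_0=\sum\beta_iV_i$ with every $\beta_i\ne0$. The *ratios* of a nonzero $V=\sum\gamma_iV_i$ in this frame are
$$\chi_{ij}(V)=\frac{\gamma_i\,\beta_j}{\gamma_j\,\beta_i}\qquad(\gamma_j\ne0).$$
They do not change when any of $V,V_0,\dots,V_r$ is multiplied by a nonzero element of $\widehat{\mathcal M}$. Being a frame is an open condition, and the ratios depend continuously on $V$ and on the frame.

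Choose independent $W_1,\dots,W_r\in\widehat{\mathcal C}$ and put $W_0=W_1+\dots+W_r$. Let $L\subset\widehat{\mathcal M}$ be the field generated over $\mathbb C$ by the ratios, in this frame, of all nonzero elements of $\widehat{\mathcal C}$. Every element of $\widehat{\mathcal C}$ is proportional to an element of $\sum LW_i$. By Cramer's rule it follows that
$$\text{the ratios of an element of }\widehat{\mathcal C}\text{ in any frame taken from }\widehat{\mathcal C}\text{ belong to }L.\tag{11}$$

The $\widehat{\mathcal M}$-span of $dL$ has some dimension $s\le n$, and it is spanned by the differentials of the generators of $L$. Choose $W_{r+1},\dots,W_{r+s}\in\widehat{\mathcal C}$, and one ratio of each, so that the differentials of these $s$ ratios are independent. Put $N=r+s$.

By continuity there is an integer $c\ge0$ with the following property. Whenever $V_l\in\mathcal E$ and $\operatorname{ord}(V_l-W_l)>c$ for $0\le l\le N$:

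* $(V_0;V_1,\dots,V_r)$ is a frame;
* the corresponding ratios of $V_{r+1},\dots,V_{r+s}$ in this frame are defined and have independent differentials.

A formal conjugacy carries the $W_l$ to symmetries of the conjugate field and preserves this property. So the same $c$ serves for the whole formal class.

Now take $V_l=g_lY_l$. Then $(Y_0;Y_1,\dots,Y_r)$ is a frame. In particular $Y_1,\dots,Y_r$ is a maximal independent subset of $\mathcal C$. The chosen ratios $\varphi_1,\dots,\varphi_s$ of $Y_{r+1},\dots,Y_{r+s}$ in this frame lie in $K$ by (9), and in $L$ by (11). Their differentials are independent, so they span the same space as $dL$. Hence $L\subset K^\sharp$.

Finally write $Y_0=\sum\beta_iY_i$, where $\beta_i\in K$, and $Z=\sum\gamma_iY_i$ with some $\gamma_j\ne0$. By (11),
$$\gamma_i/\gamma_j=\chi_{ij}(Z)\,\beta_i/\beta_j\in K^\sharp .$$
Proposition 2 applies. ∎

**Theorem 2.** *For every analytic DS (1) there is an integer $c$, depending only on its formal conjugacy class, with the following property. If*
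$$\delta(m)<\nu(m-c)\tag{12}$$
*for at least one $m\ge c$, then the DS can be put in NF by a convergent transformation.*

**Proof.** Take $c$ and the $W_l$ from Lemma 4. Choose a subspace $\mathcal J\subset\widehat{\mathcal I}$ of dimension $\nu(m-c)$ on which $j^{m-c}$ is injective. Every nonzero $a\in\mathcal J$ has $\operatorname{ord}a\le m-c$.

For each $l$, consider the linear map
$$\mathcal J\longrightarrow j^m\widehat{\mathcal C}/j^m\mathcal C,\qquad a\longmapsto j^m(aW_l).$$
By (12) it has a nonzero kernel. So there are $a_l\in\mathcal J\setminus\{0\}$ and $Y_l\in\mathcal C$ with $\operatorname{ord}(Y_l-a_lW_l)>m$. Then $\operatorname{ord}(Y_l/a_l-W_l)>c$, and Lemma 4 applies. ∎

**Corollary.** *The normalization converges in each of the following cases.*

*i) $j^c\mathcal C=j^c\widehat{\mathcal C}$. In particular this holds if $\mathcal C$ is dense in $\widehat{\mathcal C}$.*

*ii) The DS has $q\ge1$ formal constants of motion with independent differentials, and $\liminf_{m\to\infty}\delta(m)/m^q=0$. In particular this holds if there is a nonconstant formal constant of motion and the closure of $\mathcal C$ has finite codimension in $\widehat{\mathcal C}$.*

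**Proof.** For *i)*, take $m=c$ in (12).

For *ii)*, let $I_1,\dots,I_q$ be the constants of motion. Choose vector fields $D_i$ over $\widehat{\mathcal M}$ with $D_i(I_j)=\delta_{ij}$. There is an integer $b\ge1$ such that each $D_i$ lowers orders by at most $b$. If $Q\ne0$ is a polynomial of degree $e$, then some product of $e$ of the $D_i$ sends $Q(I_1,\dots,I_q)$ to a nonzero constant. Hence $\operatorname{ord}Q(I_1,\dots,I_q)\le be$, and
$$\nu(m)\ge\binom{\lfloor m/b\rfloor+q}{q}.$$
So (12) holds for some $m$. ∎

**Remarks.** a) The hypotheses of [3, Theorem 1] and [4, Theorem 4.2] imply that $\widehat{\mathcal C}$ is finite-dimensional and equal to $\mathcal C$. Both theorems are therefore special cases of *i)*.

b) Theorem 2 gives a sufficient condition; the exact condition is (10). The proof defines $c$ from the formal symmetries, but it does not give a closed formula for $c$.

## 4. Applications and examples.

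Let $H$ be an analytic Hamiltonian near an equilibrium, with $\lambda\ne0$. In suitable linear symplectic coordinates $(x,y)$, the eigenvalues of the pair $x_i,y_i$ are opposite. By Lemma 1 the same is true for $\mu$. A formal normalizing map can be chosen symplectic (Birkhoff normalization). So $Z=X_I$ for a formal series $I$, which equals $\pm\sum\mu_ix_iy_i$ in Birkhoff coordinates. Since $Z(H)=0$, the series $I$ is a formal constant of motion.

**Theorem 3.** *The Hamiltonian $H$ has a convergent symplectic normalizing transformation if and only if $dI$ lies in the $\widehat{\mathcal M}$-span of the differentials of the analytic constants of motion. In particular, such a transformation exists whenever the maximal numbers of functionally independent analytic and formal constants of motion are equal.*

**Proof.** If the normalization converges, then $Z$, and hence $I$, is analytic.

Conversely, let $dI=\sum_{i=1}^qa_i\,dF_i$, where the $F_i$ are analytic constants of motion with independent differentials. Replacing $F_i$ by $(F_i-F_i(0))^2$, we may assume that $X_{F_i}\in\mathcal C$. By Lemma 2, $F_i\in K$.

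Differentiating gives $\sum da_i\wedge dF_i=0$. Taking the wedge product with all $dF_j$, $j\ne i$, gives $da_i\wedge dF_1\wedge\dots\wedge dF_q=0$. So $a_i\in K^\sharp$. Since $Z=\sum a_iX_{F_i}$, formula (9) and Proposition 2 yield an analytic $\Phi=\mathrm{id}+O(|u|^2)$ with $\Phi^*Z=S$.

It remains to make this map symplectic. Let $\Omega$ be the standard symplectic form. The forms $\Phi^*\Omega$ and $\Omega$ are $S$-invariant and agree at $0$. The radial homotopy operator commutes with the linear flow of $S$, so it gives an $S$-invariant primitive of $\Phi^*\Omega-\Omega$ of order at least $2$. Moser's path method then produces an analytic $\psi=\mathrm{id}+O(|u|^2)$ with $\psi^*S=S$ and $\psi^*\Phi^*\Omega=\Omega$. The map $\Phi\circ\psi$ is symplectic and normalizing. ∎

The integrals in Theorem 3 need not be in involution, and there may be fewer of them than degrees of freedom. For real $H$ the transformation can be taken real [14, Proposition 1.3].

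As an illustration, take three degrees of freedom, a positive definite quadratic part with frequencies $1:1:2$, and $\mu=\lambda$. Duistermaat [5] proved that if the cubic part of $H$ avoids a certain hypersurface, then $H$ is not formally integrable. Assume this, and assume that the cubic part $H_3$ of the NF is nonzero.

Then $H$ and $I$ are independent. Otherwise $dI\wedge dH_3=0$, and Euler's identity would make $H_3^2$ proportional to $I^3$, which is impossible because $I$ is an irreducible quadratic form. A third independent formal integral would commute with both $H$ and $I$, contrary to Duistermaat's theorem. So there are exactly two independent formal integrals.

By Theorem 3, *the Birkhoff normalization of such a system converges if and only if it has one analytic integral independent of $H$.* These systems are not Liouville integrable, and their formal centralizers are infinite-dimensional. Neither [14] nor [4, Theorem 4.2] applies to them.

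**Example 1** (Theorem 2 is sharp). Fix $k\ge1$ and $q\ge0$. In the variables $(x,v,y_1,\dots,y_q)$ consider the Euler-type system
$$\dot x=x-v^2,\qquad\dot v=v^{k+1},\qquad\dot y_i=0 .$$
The equation $\phi=v^2+v^{k+1}\phi'$ has the formal solution $\phi=\sum_jc_jv^{2+jk}$, with $c_0=1$ and $c_{j+1}=(2+jk)c_j$. This series diverges. With $\xi=x-\phi(v)$ we obtain the NF $\xi\partial_\xi+v^{k+1}\partial_v$. For $\mu=\lambda$ we have $Z=(x-\phi(v))\partial_x$, which is divergent. By Lemma 2 no normalizing map converges.

In the NF one sees that $\widehat{\mathcal I}=\mathbb C[[y]]$, and that the formal symmetries are the fields
$$a(y)Z+b(y)X+\sum d_i(y)\partial_{y_i},\qquad d_i(0)=0 .$$
Such a field is analytic exactly when $a=0$ and $b$ and the $d_i$ converge. Now $Z$ has order $1$, and $X-Z=v^{k+1}\partial_v$ in normalizing coordinates. Counting jets gives
$$\delta(m)=\nu(m-k-1)\quad(m\ge k+1),\qquad\delta(m)=0\quad(m\le k).$$

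So the lower bound $\delta(m)\ge\nu(m-c)$ for divergent systems is attained at every order, with $c=k+1$. No smaller $c$ is possible for this DS. Hence $c$ cannot be bounded in terms of $n$ and $A$. The example also shows that the exponent $q$ in the Corollary is optimal, and that finite codimension is not enough when there is no nonconstant constant of motion.

**Example 2** (no finite order suffices in Theorem 1). In the variables $(x,z_1,z_2,y,w')$ consider the commuting fields
$$X=x\partial_x+yz_1\partial_{z_1},\qquad Y=x\partial_x+y^pz_2\partial_{z_2},\qquad p\text{ odd}.$$
The field $X$ is in NF, and for $\mu=\lambda$ we have $Z=x\partial_x$. Make the formal change of variable $w=w'+\psi$, where
$$\psi=\sum_{k\ge1}\frac{x\,z_1^kz_2^{k^p}}{1+ky}.$$
This series diverges, because the poles $y=-1/k$ accumulate at $0$. In the new coordinates,
$$X(w)=\sum_{k\ge1}xz_1^kz_2^{k^p},\qquad Y(w)=\sum_{k\ge1}xz_1^kz_2^{k^p}\sum_{l=0}^{p-1}(-ky)^l,\qquad Z(w)=\psi .$$
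So $X$ and $Y$ are analytic, while $Z$ diverges. Yet $\operatorname{ord}(Y\wedge Z)-\operatorname{ord}Y=p+1$, and the formal class of $X$ does not depend on $p$.

Thus, within one formal class, the supremum in (10) takes arbitrarily large finite values. The uniform constant in Theorem 2 cannot be obtained by approximating $Z$ alone.
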